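\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{.5em}{}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mn}{\mathcal{M}_{0,n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Which Dunkl connections on \(\C^2\) have a flat Hermitian form}
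\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Dunkl connection on \(\C^2\) with four lines of equal weight \(0<|a|<1/2\) has a non-zero flat Hermitian form exactly when the lines are harmonic or equianharmonic. For \(n\geq4\) lines and any fixed stable weights of one sign, a generic configuration has no such form unless the weights add up to \(2\). We also give explicit examples without a flat form for every \(n\geq 4\).
\end{abstract}

\section{Introduction}

A Dunkl connection gives a geometric structure on the complement of a projective arrangement once it has a suitable flat Hermitian form. Couwenberg, Heckman and Looijenga \cite{CHL} construct such forms for reflection arrangements and for Lauricella connections. On p.~112 they raise the question of whether real exponents always guarantee a non-zero flat form.

De Borbon and Panov \cite{dBP} proved that they do not. For \(n\geq4\) lines in \(\C^2\) they show that, when the lines and the weights both vary, the Dunkl connections with a non-zero flat form lie in a proper analytic subset. Their argument uses the topology of moduli spaces of spherical tori \cite{EMP} and does not locate this subset. It gives no explicit example, and it does not rule out that the subset contains every configuration of a prescribed weight. To our knowledge this is still the best result on the question. The later paper \cite{dBP26} concerns the existence of Dunkl connections in all dimensions, and not that of flat forms.

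Here we determine the subset exactly for four lines of equal weight \(|a|<1/2\). We also remove the genericity assumption on the weights for every \(n\).

\subsection{Main results.}
Let \(L_i=\{\ell_i=0\}\), \(1\leq i\leq n\), be \(n\geq3\) distinct lines through the origin of \(\C^2\). As in \cite{dBP}, a connection on \(T\C^2\) is \emph{standard} if
\begin{equation}\label{eq:std}
\nabla=d-\sum_iA_i\frac{d\ell_i}{\ell_i},\qquad \ker A_i=L_i,\qquad \sum_iA_i=c\cdot\Id
\end{equation}
with constant matrices \(A_i\). Such a connection is flat. Its \emph{weights} are \(a_i=\tr A_i\), so \(c=\frac12\sum_ia_i\). It is \emph{Dunkl} if all the \(A_i\) are self-adjoint for some positive definite Hermitian inner product.

We call the weights \emph{stable} if they are real, non-zero, of one sign, and \(|a_j|<\sum_{i\neq j}|a_i|\) for all \(j\). Given the lines and stable weights, the Dunkl connection exists and is unique, and its inner product is unique up to scale \cite[Section 2]{dBP}.

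A \emph{flat form} will always mean a non-zero Hermitian form \(h\) on the tangent bundle of \(\C^2\setminus\bigcup_i L_i\) that is parallel for \(\nabla\). Let \(e=z\p_z+w\p_w\). We say that \(h\) is \emph{hyperbolic} if it has signature \((1,1)\) and \(h(e,e)\) has no zeros off the lines. These are the forms that induce a hyperbolic metric on the punctured projective line.

Four lines are \emph{harmonic} if their cross-ratio is \(-1\), \(2\) or \(1/2\), and \emph{equianharmonic} if it is \(e^{\pm i\pi/3}\). In either case we call them \emph{special}.

\begin{theorem}\label{thm:four}
Let \(\nabla_a\) be the Dunkl connection with weight \(a\) on each of four given lines.
\begin{itemize}
\item[(i)] If \(0<|a|<1/2\), then \(\nabla_a\) has a flat form if and only if the lines are special. The form is then definite.
\item[(ii)] If \(1/2<a<1\) and \(\nabla_a\) has a hyperbolic flat form, then the lines are special.
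\item[(iii)] The set of \(a\in\R\) for which \(\nabla_a\) has a flat form is \(\R\) if the lines are special, and is discrete otherwise.
\end{itemize}
\end{theorem}

The second theorem allows any number of lines and any stable weights, including integer ones. Write \(\mn\) for the space of configurations of \(n\) ordered lines up to linear equivalence.

\begin{theorem}\label{thm:fixed}
Let \(n\geq4\) and fix stable weights \(a=(a_1,\dots,a_n)\). Let \(Z_a\subset\mn\) be the set of configurations whose Dunkl connection has a flat form. Then \(Z_a=\mn\) if and only if \(\sum_ia_i=2\). For all other weights \(Z_a\) is a proper real analytic subset, so it is closed and has measure zero.
\end{theorem}

The degenerate flat form that exists when \(\sum_ia_i=2\) was found in \cite[Section 3.2]{CHL}. The new assertion is that there are no other exceptions.

\begin{corollary}\label{cor:explicit}
Write \(n=2m+\epsilon\) with \(m\geq2\) and \(\epsilon\in\{0,1\}\). For \(0<|a|<2/n\), the Dunkl connection with weight \(a\) on each of the \(n\) lines
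\[
z^{\epsilon}(z^m-w^m)(z^m-iw^m)=0
\]
has no flat form.
\end{corollary}

\begin{remark}
Some restriction on \(a\) is necessary in Theorem \ref{thm:four}(i). Every configuration has a flat form at \(a=1/2\), and Example \ref{ex:threehalves} gives a non-special one at \(a=3/2\). For \(1/2<a<1\) we do not decide whether non-special lines can carry a flat form for which \(h(e,e)\) changes sign.
\end{remark}

\begin{proof}[Sketch of the proofs]
A flat form \(h\) defines a function \(\varphi\) on \(\CP^1\), namely \(h(e,e)\) restricted to the unit sphere of the Dunkl inner product. The Dunkl condition removes the linear term in the expansion of \(\varphi\) at each pole. If \(|c|<1\) and \(h\) is not definite, then \(\varphi\) has no saddles, which is impossible with three or more poles. If \(h\) is definite, then \(\varphi\) solves a Liouville equation. We compare \(\varphi\) with its mirror image in a great circle through a pole. For non-special lines the circle can be chosen so that Hopf's lemma produces a non-zero linear term.

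For Theorem \ref{thm:fixed} we regard Dunkl connections as the real points of the space of standard connections. If they all had flat forms, then the holonomy character of a standard connection would be conjugate to that of its adjoint. The poles of the adjoint can be braided while the original poles stay fixed. This forces finite mapping class group orbits, which are too rare.
\end{proof}

\subsection{Outline.}
Section \ref{sec:ode} reduces the connection to a scalar equation. Section \ref{sec:def} shows that flat forms are definite when \(|c|<1\). Section \ref{sec:refl} contains the reflection argument and the proof of Corollary \ref{cor:explicit}. Theorems \ref{thm:four} and \ref{thm:fixed} are proved in Sections \ref{sec:four} and \ref{sec:fixed}. Appendix \ref{sec:app} contains a comparison principle, which is a version of the dual sphere covering inequality of Gui, Hang and Moradifam \cite{GHM}.

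\section{The associated Fuchsian equation}\label{sec:ode}

This section collects the formulas used later. The one in which the Dunkl condition matters most is the expansion in Lemma \ref{lem:pole}.

\subsection{Parallel \(1\)-forms.}
Let \(\nabla\) be standard with real weights. The line \(L_i\) defines a \emph{pole} \(p_i=z/w\in\CP^1\). Sums and products involving the \(p_i\) will omit a pole at \(\infty\). For finite \(p_i\) take \(\ell_i=z-p_iw\). There is a unique \(t_i\in\C\) such that
\[
A_i=n_i\otimes d\ell_i,\qquad n_i=a_i(1,0)+t_i(p_i,1).
\]
The first column of \(\sum_iA_i=c\cdot\Id\) reads \(\sum_in_i=(c,0)\), and in particular \(\sum_it_i=0\). When all poles are finite, the full matrix equation is equivalent to
\begin{equation}\label{eq:constraints}
\sum_it_i=0,\qquad\sum_it_ip_i=-c,\qquad\sum_it_ip_i^2=-\sum_ia_ip_i .
\end{equation}

\begin{lemma}\label{lem:ode}
If \(c\neq1\), then \(\eta\mapsto y=\eta(e)|_{w=1}\) identifies local parallel \(1\)-forms with local solutions of
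\begin{equation}\label{eq:ode}
y''+\sum_i\frac{a_i}{z-p_i}\,y'+(1-c)\sum_i\frac{t_i}{z-p_i}\,y=0 .
\end{equation}
\end{lemma}

\begin{proof}
Along \(w=1\) a parallel form \(\eta=(\eta_1,\eta_2)\) satisfies
\[
\eta'=-\sum_i\frac{\eta(n_i)}{z-p_i}\,(1,-p_i).
\]
Hence \(y=z\eta_1+\eta_2\) has derivative \(y'=\eta_1-\sum_i\eta(n_i)=(1-c)\eta_1\), so \(y\) determines \(\eta\). Now substitute \(\eta(n_i)=a_i\eta_1+t_iy-t_i(z-p_i)\eta_1\) in \(y''=(1-c)\eta_1'\) and use \(\sum_it_i=0\).
\end{proof}

For a Dunkl connection, \emph{unitary coordinates} are linear coordinates in which its inner product is the usual one. In such coordinates \(n_i\) is proportional to \((1,-\bar p_i)\), so
\begin{equation}\label{eq:dunkl}
t_i=-\frac{a_i\bar p_i}{1+|p_i|^2},\qquad\sum_i\frac{a_i}{1+|p_i|^2}=c .
\end{equation}

\subsection{The potential of a flat form.}
Let \(\nabla\) be Dunkl with \(c\neq1\), and let \(h\) be a flat form. Put \(\Psi=h(e,e)|_{w=1}\). Locally \(\Psi\) is a real combination of \(|y_1|^2\) and \(|y_2|^2\) for some basis of solutions of \eqref{eq:ode}. Thus \(\Psi\) satisfies \eqref{eq:ode} with \(\p/\p z\) as the derivative. The formula for the Wronskian gives
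\begin{equation}\label{eq:liouville}
\Psi\Psi_{z\bar z}-|\Psi_z|^2=\delta W,\qquad W=\prod_i|z-p_i|^{-2a_i},
\end{equation}
where the real constant \(\delta\) has the sign of \(\det h\).

Along a line through the origin the connection form is \(c\,dt/t\). Therefore \(h(e,e)\) at \(tx\) is \(|t|^{2-2c}\) times its value at \(x\). Its restriction to the unit sphere descends to a function \(\varphi\) on \(\CP^1\setminus\{p_i\}\), which we call the \emph{potential}. In every system of unitary coordinates
\begin{equation}\label{eq:phi}
\Psi=(1+|z|^2)^{1-c}\varphi .
\end{equation}

\begin{lemma}\label{lem:pole}
Suppose that \(0<|a_j|<1\), and take unitary coordinates with \(p_j=0\). Near \(0\), with \(r=|z|\),
\[
\varphi=(1+r^2)^{c-1}\left(\alpha|y_1|^2+\beta|y_2|^2\right),
\]
where \(y_1=1+\frac12bz^2+O(z^3)\), \(y_2=z^{1-a_j}(1+O(z))\) and
\[
b=\frac{1-c}{1+a_j}\sum_{i\neq j}\frac{t_i}{p_i}.
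\]
The real constants \(\alpha,\beta\) are not both zero, and \(\alpha\beta\) has the sign of \(\delta\).
\end{lemma}

\begin{proof}
The exponents of \eqref{eq:ode} at \(0\) are \(0\) and \(1-a_j\notin\Z\). Let \(y_1,y_2\) be the normalized Frobenius solutions. Since \(\Psi\) is single valued, it has no term in \(y_1\bar y_2\). By \eqref{eq:dunkl} we have \(t_j=0\). The coefficient of \(z^{-1}\) in \eqref{eq:ode} then gives \(y_1'(0)=0\), and the constant coefficient gives \(y_1''(0)=b\).
\end{proof}

\subsection{Traces.}
Let \(\nabla\) be standard with real weights. Replacing \(A_i\) by \(A_i-\frac{a_i}{2}\Id\) twists \(\nabla\) by a unitary flat line bundle, so it does not affect the existence of a flat form. The new residues add up to zero, and the new connection descends to \(\CP^1\setminus\{p_i\}\). Its holonomy \(\rho\) takes values in \(SL(2,\C)\), and a loop around \(p_i\) has eigenvalues \(e^{\pm\pi ia_i}\). For a loop \(\gamma\) put \(f_\gamma=\tr\rho(\gamma)\).

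If \(c\neq1\) and \(N\) is the monodromy of \eqref{eq:ode} along \(\gamma\), then Lemma \ref{lem:ode} gives
\begin{equation}\label{eq:trace}
f_\gamma^2=(\tr N)^2/\det N .
\end{equation}

\begin{lemma}\label{lem:real}
If \(\nabla\) has a flat form, then every \(f_\gamma\) is real. The converse holds if \(\rho\) is irreducible.
\end{lemma}

\begin{proof}
Let \(M\in SL(2,\C)\) preserve a Hermitian form \(H\neq0\). If \(H\) is non-degenerate, then \(M^*\) is conjugate to \(M^{-1}\). If \(H\) has rank one, then \(M\) has an eigenvalue of modulus one. In both cases \(\tr M\) is real.

Conversely, if the traces are real then \(\rho\) and \((\rho^*)^{-1}\) have the same character. If \(\rho\) is irreducible they are conjugate, so \(\rho^*H\rho=H\) for some \(H\neq0\). One of \(H+H^*\) and \(i(H-H^*)\) is a non-zero invariant Hermitian matrix.
\end{proof}

\section{Flat forms are definite}\label{sec:def}

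The goal of this section is the following statement. For three lines with positive weights it agrees with the signature computation in \cite[Section 4.2]{dBP}. The idea of using a bound on a second order equation to exclude saddles comes from the theory of Nehari's univalence criterion; compare \cite{GP}.

\begin{proposition}\label{prop:def}
Let \(\nabla\) be Dunkl with \(n\geq3\) lines, stable weights and \(|c|<1\). Then every flat form is definite. In particular any two flat forms are proportional.
\end{proposition}

\begin{proof}
Suppose that \(h\) is a flat form with \(\delta\leq0\). We show that the gradient of \(\varphi\) has index \(+1\) at each of its zeros and at each pole.

\emph{Critical points.} Move a critical point to \(z=0\) by a unitary change of coordinates. Suppose first that \(\varphi(0)\neq0\). Changing the sign of \(h\), we may assume \(\varphi(0)>0\). By \eqref{eq:phi}, at the origin
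\[
\Psi=\varphi,\qquad\Psi_z=0,\qquad\Psi_{zz}=\varphi_{zz},\qquad\Psi_{z\bar z}=\varphi_{z\bar z}+(1-c)\varphi .
\]
The weights have one sign, so \eqref{eq:dunkl} gives \(\sum_i|t_i/p_i|=|c|\). Equations \eqref{eq:ode} and \eqref{eq:liouville} now yield
\[
|\varphi_{zz}|\leq(1-c)|c|\,\varphi<(1-c)\varphi\leq-\varphi_{z\bar z}.
\]
So the point is a non-degenerate maximum.

If instead \(\varphi(0)=0\), then \eqref{eq:liouville} forces \(\delta=0\). Locally \(\Psi=\pm|y|^2\) for a non-zero solution \(y\), whose zero at the origin is simple. The point is again a non-degenerate extremum.

\emph{Poles.} Stability means \(|a_j|<|c|\), so Lemma \ref{lem:pole} applies. With \(p_j=0\) it gives
\[
r\p_r\varphi=2\alpha\left(\re(bz^2)-(1-c)r^2+O(r^3)\right)+\beta(2-2a_j)r^{2-2a_j}(1+O(r)),
\]
and by \eqref{eq:dunkl}
\[
|b|\leq(1-c)\frac{|c|-|a_j|}{1-|a_j|}<1-c .
\]
Since \(\alpha\beta\leq0\), the two terms in \(r\p_r\varphi\) never have opposite signs for small \(r\), and at least one is non-zero. The gradient is thus transverse to small circles about \(p_j\), and its index there is \(+1\).

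The Poincar\'e--Hopf theorem now gives \(n\leq\chi(S^2)=2\), a contradiction. For the last assertion, two non-proportional definite forms would have a non-zero degenerate linear combination.
\end{proof}

\section{A reflection obstruction}\label{sec:refl}

We now rule out flat forms for configurations that have a rotational symmetry and are twisted to one side. The method is Alexandrov reflection. Its combination with a sphere covering inequality is due to Gui and Moradifam \cite{GM}, who used it to prove symmetry for mean field equations.

\begin{proposition}\label{prop:refl}
Let \(\nabla\) be Dunkl with stable weights, written in unitary coordinates. Let \(m\geq2\) and \(\omega=e^{2\pi i/m}\). Assume that:
\begin{itemize}
\item[(a)] the rotation \(z\mapsto\omega z\) preserves the poles with their weights;
\item[(b)] some pole \(p_j\) is a positive real number;
\item[(c)] some of the finite numbers \(p_i^m\) are non-real, and all the non-real ones lie on the same side of the real axis.
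\end{itemize}
If \(|c|<1\), then \(\nabla\) has no flat form. If \(c>1\) and all \(a_i<1\), then it has no hyperbolic flat form.
\end{proposition}

\begin{proof}
Suppose that such a form \(h\) exists. Set \(\kappa=1\) in the first case, where \(h\) is definite by Proposition \ref{prop:def}, and \(\kappa=-1\) in the second.

\emph{Step 1: the equation.} Multiply \(h\) by a real constant so that \(\Psi>0\) and \(\delta=\kappa/4\). At each pole \(\alpha\neq0\) in Lemma \ref{lem:pole}, hence \(\alpha>0\). So \(\log\varphi\) is continuous on \(\CP^1\), and \(r\p_r\log\varphi\to0\) at the poles. By \eqref{eq:liouville}, the function \(v=-\log\Psi\) satisfies
\begin{equation}\label{eq:v}
-\Delta v=\kappa We^{2v}
\end{equation}
in the sense of distributions on \(\C\). Integrating \(\Delta\log\varphi\) over the sphere and using \eqref{eq:phi}, we get
\begin{equation}\label{eq:area}
\kappa\int_\C We^{2v}=4\pi(1-c).
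\end{equation}

We claim that \(v(\omega z)=v(z)\). The unitary map \((z,w)\mapsto(\omega z,w)\) preserves \(\nabla\). If \(\kappa=1\), it multiplies \(h\) by a positive constant by Proposition \ref{prop:def}. This constant is \(1\) because the map has finite order. If \(\kappa=-1\), the difference \(v(\omega z)-v(z)\) is continuous on \(\CP^1\) and is strictly subharmonic where it is positive. It is therefore non-positive. Its sum over each orbit is zero, so it vanishes.

\emph{Step 2: the sector.} Write \(v^*(z)=v(\bar z)\) and \(W^*(z)=W(\bar z)\). By (c), exactly one of the two open sectors \(0<\pm\arg z<\pi/m\) contains poles. Let \(S\) be that sector if the weights are negative, and the other one if they are positive.

Up to a power of \(|z|\), the function \(W\) is a product of factors \(|z^m-p_i^m|^{-2a_i}\), one for each free orbit of poles. The factors with \(p_i^m\) real are unchanged by conjugation. For the others, \(|z^m-p_i^m|<|\bar z^m-p_i^m|\) exactly when \(z^m\) and \(p_i^m\) lie on the same side of the real axis. Hence
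\[
W<W^*\quad\text{on }S\setminus F,
\]
where \(F\) is the finite set of points of \(S\) that are poles or conjugates of poles.

The function
\[
u=\kappa(v^*-v)=\kappa\left(\log\varphi(z)-\log\varphi(\bar z)\right)
\]
is continuous on the closure of \(S\) in \(\CP^1\). It vanishes on the boundary, because there \(\bar z=z\) or \(\bar z=\omega^{\pm1}z\).

\emph{Step 3: positivity.} We prove that
\begin{equation}\label{eq:pos}
u\geq0\quad\text{and}\quad\Delta u<2We^{2v}u\quad\text{on }S\setminus F.
\end{equation}
Let \(\kappa=1\). The sector \(S\) and its conjugate form a fundamental domain for the rotation, so \eqref{eq:area} gives
\[
\int_S\left(We^{2v}+W^*e^{2v^*}\right)=\frac{4\pi(1-c)}{m}<4\pi .
\]
Any pole in \(S\) has negative weight, so \(v\in C^2(S)\) by Lemma \ref{lem:pole}. Lemma \ref{lem:comparison} applies with \(\tilde v=v^*\) and gives \(u\geq0\). It follows that \(\Delta u=We^{2v}-W^*e^{2v^*}<0\).

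Let \(\kappa=-1\). By convexity of the exponential,
\[
\Delta u=We^{2v}-W^*e^{2v^*}<W(e^{2v}-e^{2v^*})\leq2We^{2v}u .
\]
So \(u\) is superharmonic where it is negative, and the minimum principle gives \(u\geq0\). This proves \eqref{eq:pos}. In both cases \(u>0\) on \(S\setminus F\), since a zero would be a minimum with \(\Delta u<0\).

\emph{Step 4: the pole \(p_j\).} This pole lies on the real edge of \(S\). Put \(r=|z-p_j|\). Near \(p_j\) we have \(2We^{2v}\leq Cr^{-2a_j}\) for some \(C>0\). Consider
\[
g=|\im z|\left(1+Mr^{2-2a_j}\right),\qquad M=\frac{2C}{(3-2a_j)^2-1}>0.
\]
In \(S\) we have \(\Delta g=2Cr^{-2a_j}|\im z|\). Hence \(\Delta g\geq Cr^{-2a_j}g\) on a small half-disc \(S\cap\{r<r_0\}\).

By \eqref{eq:pos} and the classical Hopf lemma at the two ends of the semicircle \(r=r_0\), there is \(\varepsilon>0\) such that \(u\geq\varepsilon g\) on the boundary of the half-disc. The function \(u-\varepsilon g\) is superharmonic where it is negative. So throughout the half-disc
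\begin{equation}\label{eq:hopf}
u\geq\varepsilon|\im z| .
\end{equation}

On the other hand, \(\zeta=(z-p_j)/(1+p_jz)\) is a unitary coordinate centred at \(p_j\), and this change of coordinate commutes with conjugation. Lemma \ref{lem:pole} gives
\[
\varphi=\alpha+\beta|\zeta|^{2-2a_j}+O\left(|\zeta|^2+|\zeta|^{3-2a_j}\right).
\]
The first two terms are invariant under conjugation, and \(a_j<1\). Thus \(u=o(r)\), which contradicts \eqref{eq:hopf}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
The map \((z,w)\mapsto(\omega z,w)\) permutes the lines, so by uniqueness it preserves the Dunkl inner product. That inner product is therefore diagonal, and positive rescalings of \(z\) and \(w\) give unitary coordinates. Conditions (a), (b) and (c) hold in these coordinates, and \(|c|=n|a|/2<1\).
\end{proof}

\section{Proof of Theorem \ref{thm:four}}\label{sec:four}

We use two facts from \cite{dBP} about four fixed lines of equal weight \(a\).
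\begin{itemize}
\item[(F1)] The holonomy of \(\nabla_a\) is irreducible for \(0<|a|<1/2\). This is a case of the last corollary of \cite[Section 3.3]{dBP}.
\item[(F2)] The set of \(a\) for which \(\nabla_a\) has a flat form is either \(\R\) or discrete \cite[Section 5.2]{dBP}. Here \(\nabla_0=d\).
\end{itemize}

\subsection{Special lines.}
These are the reflection arrangements of \(B_2\) and \(G_4\), so the next lemma is contained in \cite{CHL}. We include a short proof.

\begin{lemma}\label{lem:special}
If the lines are special, then \(\nabla_a\) has a flat form for every real \(a\).
\end{lemma}

\begin{proof}
By (F2) we may assume \(0<a<1/2\). In unitary coordinates the poles are the vertices of a square on a great circle, or of a regular tetrahedron. We can arrange that they are invariant under a rotation \(z\mapsto\omega z\) of order \(m=4\) or \(m=3\) respectively. The poles other than \(0,\infty\) then form one orbit.

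Equation \eqref{eq:ode} is thus the pull-back by \(z\mapsto z^m\) of an equation with three regular singular points and real exponents. Normalized to \(SL(2,\C)\), the monodromy of the latter is generated by two matrices \(R,R'\) with \(\tr R\), \(\tr R'\) and \(\tr RR'\) real. The trace of any word in \(R,R'\) is an integer polynomial in these three traces. By \eqref{eq:trace} all \(f_\gamma\) are real. Now apply (F1) and Lemma \ref{lem:real}.
\end{proof}

\subsection{Other lines.}
\begin{proof}[Proof of Theorem \ref{thm:four}]
Suppose that \(0<|a|<1/2\) and \(\nabla_a\) has a flat form, or that \(1/2<a<1\) and it has a hyperbolic one. Note that \(c=2a\).

Split the poles into two pairs. There is a M\"obius involution that exchanges the points of each pair. By uniqueness, its lift to \(SL(2,\C)\) preserves the Dunkl inner product. In suitable unitary coordinates the involution is \(z\mapsto-z\), and the pairs are \(\pm p\) and \(\pm q\) with \(p>0\). Proposition \ref{prop:refl} with \(m=2\) shows that \(q^2\in\R\).

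Now send one pole to \(\infty\) by a M\"obius map, and call the other three \(e_1,e_2,e_3\). For the splitting that pairs \(\infty\) with \(e_1\), invariance of the cross-ratio gives
\[
\frac{e_2-e_1}{e_3-e_1}=\left(\frac{q-p}{q+p}\right)^{\pm2}.
\]
This number is positive if \(q\) is real, and has modulus one if \(q\) is imaginary. The same holds for the other two splittings. So at each vertex of the triangle \(e_1e_2e_3\), the two sides either point in the same direction or have the same length.

If the triangle is non-degenerate, it is equilateral and the lines are equianharmonic. If it is degenerate, its middle vertex is the midpoint of the other two and the lines are harmonic.

This proves (ii). Together with Lemma \ref{lem:special} and Proposition \ref{prop:def}, it proves (i). Item (iii) follows from (i), (F2) and Lemma \ref{lem:special}.
\end{proof}

\begin{example}\label{ex:threehalves}
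Take the poles \(\pm p,\pm1/p\) with \(0<p<\sqrt2-1\). Their cross-ratio \((1-p^2)^2/(1+p^2)^2\) lies in \((1/2,1)\), so they are not special. The usual inner product is Dunkl. Put \(s=p^2+p^{-2}>6\) and \(P=z^4-sz^2+1\). For \(a=3/2\), Equation \eqref{eq:ode} is
\[
Py''+\tfrac32P'y'+6(z^2-1)y=0 .
\]
Its solutions are \(P^{-1/2}e^{\pm ik\xi}\), where \(k=\sqrt{s-6}\) and \(\xi=\int_0^zdz/\sqrt P\).

Let \(K=\xi(p)>0\). Analytic continuation acts on \(\re\xi\) through the group generated by the reflections in \(K\) and \(-K\). If \(kK=\pi/4\), then
\[
\Psi=|P|^{-1}\cos\left(2k(\re\xi-K)\right)
\]
is single valued and defines an indefinite flat form. Such a \(p\) exists, because \(kK\to0\) as \(p\to\sqrt2-1\) and \(kK\to\pi/2\) as \(p\to0\).
\end{example}

\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

Fix \(n\geq4\) and stable weights. We show that the trace of a loop around two poles is non-constant if \(c\neq1\), and that it would be constant if every Dunkl connection had a flat form.

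Let \(\cS\) be the set of all standard connections \(A=(A_1,\dots,A_n)\) with these weights, the lines being allowed to vary. By \eqref{eq:constraints}, \(\cS\) is a complex manifold. It is an affine bundle of rank \(n-3\) over the space of \(n\) distinct ordered points of \(\CP^1\). For a loop \(\gamma\) that avoids the poles, \(f_\gamma\) is locally a holomorphic function on \(\cS\). Its analytic continuation along a path is obtained by carrying \(\gamma\) along an isotopy that follows the poles.

Let \(\cU\subset\cS\) be the connected open set where
\[
|p_1|,|p_2|<1<|p_i|<\infty\qquad(i\geq3).
\]
Write \(f:\cU\to\C\) for the trace along the unit circle.

\subsection{Collision of two poles.}
\begin{lemma}\label{lem:nonconstant}
If \(c\neq1\), then \(f\) is not constant.
\end{lemma}

\begin{proof}
Fix \(p_3,\dots,p_n\) and \(\theta\in\C\). For small \(\varepsilon>0\) put
\[
p_1=\varepsilon,\quad p_2=-\varepsilon,\quad t_1=\frac\theta\varepsilon,\quad t_2=\tau-\frac\theta\varepsilon,\quad t_i=0\ \ (i\geq5).
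\]
Then \eqref{eq:constraints} is a linear system for \(\tau,t_3,t_4\), with the Vandermonde matrix of \(-\varepsilon,p_3,p_4\) and right hand side \((0,-c-2\theta,-\sum_i a_ip_i)\). Its solution converges as \(\varepsilon\to0\).

On the unit circle, the coefficients of \eqref{eq:ode} therefore converge uniformly to those of
\[
y''+\left(\frac{a_1+a_2}{z}+O(1)\right)y'+\left(\frac{2(1-c)\theta}{z^2}+O(z^{-1})\right)y=0 .
\]
The only possible singularity of this equation in the closed unit disc is at \(0\). The difference \(\nu\) of the exponents there satisfies
\[
\nu^2=(1-a_1-a_2)^2-8(1-c)\theta .
\]
By \eqref{eq:trace}, \(f^2\to4\cos^2\pi\nu\). This limit depends on \(\theta\) because \(c\neq1\).
\end{proof}

\subsection{Braiding the adjoint connection.}
Fix a positive definite inner product on \(\C^2\), and write \(A^*=(A_1^*,\dots,A_n^*)\) for the adjoints. Let \(\cS^\circ\subset\cS\) be the open set where the images of the \(A_i\) are pairwise distinct. Since \(\ker A_i^*\) is the orthogonal complement of the image of \(A_i\), the map \(A\mapsto A^*\) is an antiholomorphic involution of \(\cS^\circ\).

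Its fixed set \(\cD\) consists of the Dunkl connections for the chosen inner product. It is a totally real submanifold of half the dimension. Hence a holomorphic germ at a point of \(\cD\) that vanishes on \(\cD\) is zero.

\begin{lemma}\label{lem:orbit}
Suppose that every member of \(\cD\) has a flat form, and let \(B\in\cD\). Then the pure mapping class group of the sphere punctured at the poles of \(B\) has a finite index subgroup \(\Gamma\) such that
\[
f_{g\gamma}(B)=f_\gamma(B)
\]
for all \(g\in\Gamma\) and all loops \(\gamma\).
\end{lemma}

\begin{proof}
By Lemma \ref{lem:real}, the identity
\begin{equation}\label{eq:adjoint}
f_\gamma(A)=\overline{f_\gamma(A^*)}
\end{equation}
holds on \(\cD\) near \(B\). Both sides are holomorphic in \(A\), so it holds for all \(A\in\cS\) near \(B\).

Let \(\cA\cong\C^{n-3}\) be the space of standard connections with the same lines and weights as \(B\). The set \(\cA^\circ=\cA\cap\cS^\circ\) is Zariski open in \(\cA\). The images of the residues define a regular map
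\[
\sigma:\cA^\circ\to\mn .
\]
We claim that \(d\sigma\) is injective at \(B\). Write \(B_i=a_iP_i\), where \(P_i\) is the orthogonal projection to \(L_i^\perp\). A tangent vector to \(\cA\) is a tuple \((\dot A_i)\) with
\[
\dot A_i=(\Id-P_i)\dot A_iP_i,\qquad\sum_i\dot A_i=0 .
\]
To first order it moves a vector \(x\in L_i^\perp\) spanning the image by \(\dot A_ix/a_i\). So if it lies in the kernel of \(d\sigma\), there is a single matrix \(Y\) with \(\dot A_i=a_i(\Id-P_i)YP_i\) for all \(i\). In the Hilbert--Schmidt norm,
\[
0=\tr\Big(Y^*\sum_i\dot A_i\Big)=\sum_ia_i\,\|(\Id-P_i)YP_i\|^2 .
\]
The weights have one sign, so every \(\dot A_i\) vanishes. This proves the claim.

Source and target of \(\sigma\) are smooth irreducible varieties of dimension \(n-3\). Therefore \(\sigma\) is a finite covering over a non-empty Zariski open subset of \(\mn\). The fundamental group of that subset surjects onto \(\pi_1(\mn)\), so the image of \(\sigma_*\) has finite index.

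Taking orthogonal complements is a diffeomorphism of \(\mn\), and \(\pi_1(\mn)\) is the pure mapping class group. Thus, as \(A\) runs over the loops in \(\cA^\circ\) based at \(B\), the poles of \(A^*\) trace out a finite index subgroup \(\Gamma\) of that group.

Continue \eqref{eq:adjoint} along a loop that gives \(g\in\Gamma\). The poles of \(A\) do not move, so the left side returns to its initial value. The right side returns as \(\overline{f_{g\gamma}(A^*)}\). Evaluating at \(B=B^*\), where all traces are real, proves the lemma.
\end{proof}

\subsection{Dehn twists.}
The next argument is familiar from the study of algebraic solutions of Painlev\'e VI; compare \cite{DM}.

\begin{lemma}\label{lem:twist}
Under the hypothesis of Lemma \ref{lem:orbit}, the function \(f\) takes only countably many values on \(\cD\cap\cU\).
\end{lemma}

\begin{proof}
Let \(B\in\cD\cap\cU\). Choose standard generators around the poles, with holonomies \(M_1,\dots,M_n\), such that \(M_1\cdots M_n=\Id\) and \(M=M_1M_2\) is the holonomy of the unit circle. Write \(f(B)=\mu+\mu^{-1}\). There are countably many roots of unity, so we may assume that \(\mu\) is not one. Choose a basis in which \(M=\mathrm{diag}(\mu,\mu^{-1})\).

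The Dehn twist about the unit circle conjugates \(M_1\) and \(M_2\) by \(M^{\pm1}\) and fixes the other generators. Some power of it, say the \(k\)-th with \(k\geq1\), lies in \(\Gamma\). For \(r\leq2<s\), the trace of \(M^{kj}M_rM^{-kj}M_s\) is thus independent of \(j\in\Z\). This trace equals a constant plus
\[
\mu^{2kj}(M_r)_{12}(M_s)_{21}+\mu^{-2kj}(M_r)_{21}(M_s)_{12}.
\]
Hence \((M_r)_{12}(M_s)_{21}=0\) for all \(r\leq2<s\).

So either \(M_1,M_2\) are both lower triangular, or \(M_3,\dots,M_n\) are all upper triangular. In both cases \(\mu\) is a product of eigenvalues \(e^{\pm\pi ia_i}\), one for each index in the relevant set. This leaves finitely many values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
If \(c=1\), then \(Z_a=\mn\) by \cite[Section 3.2]{CHL}; see also \cite[Section 3.1]{dBP}. Let \(c\neq1\). By \cite[Sections 5.2 and 5.7]{dBP}, \(Z_a\) is locally the zero set of a real analytic function. The argument there applies to either sign of the weights, since the Dunkl inner products for \(a\) and \(-a\) coincide. As \(\mn\) is connected, it suffices to show that \(Z_a\neq\mn\).

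Suppose that \(Z_a=\mn\). Choose a Dunkl connection \(B\in\cU\) and use its inner product to define \(\cD\). Every member of \(\cD\) has a flat form. By Lemma \ref{lem:twist}, the continuous function \(f\) is constant on a connected neighbourhood of \(B\) in \(\cD\). It is then constant near \(B\) in \(\cS\), and hence on all of \(\cU\). This contradicts Lemma \ref{lem:nonconstant}.
\end{proof}

\appendix
\section{Appendix: a comparison principle}\label{sec:app}

We recall Bol's inequality from \cite[Proposition 2.1]{GM}, normalized to curvature \(1\). Let \(\Omega\subset\C\) be simply connected, and let \(\phi\in C^2(\Omega)\) satisfy
\[
\Delta\phi+e^{2\phi}\geq0,\qquad\int_\Omega e^{2\phi}\leq4\pi .
\]
If \(D\Subset\Omega\) has \(C^1\) boundary and \(V=\int_De^{2\phi}\), then
\begin{equation}\label{eq:bol}
\Big(\int_{\p D}e^{\phi}\Big)^2\geq V(4\pi-V).
\end{equation}
The set \(D\) need not be simply connected. The disconnected case follows by adding over components.

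The following lemma is a form of the dual sphere covering inequality \cite{GHM}, and the level set method is taken from that line of work. We give the proof because isolated singularities must be allowed.

\begin{lemma}\label{lem:comparison}
Let \(S\subsetneq\C\) be a simply connected domain and let \(F\subset S\) be finite. Let \(W=e^{\chi}\prod_{p\in F}|z-p|^{2b_p}\), with \(\chi\) harmonic and \(b_p\geq0\). Let \(v\in C^2(S)\) and \(\tilde v\in C^0(S)\) be real analytic off \(F\), and suppose that, as distributions,
\[
-\Delta v=We^{2v},\qquad-\Delta\tilde v=\psi\geq We^{2\tilde v}
\]
with \(\psi\in L^1(S)\). If \(v-\tilde v\) tends to \(0\) at the boundary of \(S\) in \(\CP^1\), and \(\int_S(We^{2v}+\psi)<4\pi\), then \(v\leq\tilde v\).
\end{lemma}

\begin{proof}
First, \eqref{eq:bol} holds for \(e^{2\phi}=We^{2v}\) and \(D\Subset S\). Indeed, replacing each \(|z-p|^2\) in \(W\) by \(|z-p|^2+\varepsilon\) increases \(W\) and makes \(\log W\) smooth and subharmonic. The hypotheses of Bol's inequality then hold, for small \(\varepsilon\), on a relatively compact simply connected domain containing \(\overline D\). Let \(\varepsilon\to0\).

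Suppose that \(u=v-\tilde v\) has maximum \(T>0\). For \(0\leq t\leq T\) put
\[
D_t=\{u>t\},\qquad V(t)=\int_{D_t}We^{2v},\qquad U(t)=\int_{D_t}We^{2\tilde v}.
\]
The function \(u\) is analytic and non-constant on \(S\setminus F\), so its level sets have measure zero. Thus \(V\geq U\) are continuous, non-increasing and vanish at \(T\). As Stieltjes measures, \(dU=e^{-2t}dV\).

Almost every \(t\in(0,T)\) is a regular value outside \(u(F)\). For such \(t\) we have \(D_t\Subset S\), and the divergence theorem and the co-area formula give
\[
\int_{\p D_t}|\nabla u|=\int_{D_t}(We^{2v}-\psi)\leq V-U,\qquad\int_{\p D_t}\frac{We^{2v}}{|\nabla u|}=-V' .
\]
By \eqref{eq:bol} and the Cauchy--Schwarz inequality,
\[
V(4\pi-V)\leq-(V-U)V' .
\]
The singular part of \(dV\) is non-positive. So the function
\[
G=U(4\pi-U)-e^{-2t}V(4\pi-V)
\]
satisfies
\[
dG=2e^{-2t}\big((V-U)\,dV+V(4\pi-V)\,dt\big)\leq0 .
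\]
Since \(G(T)=0\), we obtain
\[
0\leq G(0)=\big(V(0)-U(0)\big)\big(V(0)+U(0)-4\pi\big).
\]
The first factor is positive, so \(V(0)+U(0)\geq4\pi\). This contradicts the bound on \(\int_S(We^{2v}+\psi)\).
\end{proof}

\end{document}
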